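\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Dt}{\frac{d}{dt}}
\newcommand{\dt}{\partial_t}
\newcommand{\Dx}{\nabla_x}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Optimal decay rates of the bipolar Vlasov-Poisson-Boltzmann equations with arbitrary masses, charges and cross sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
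\maketitle

\begin{abstract}\noindent
We study the bipolar Vlasov-Poisson-Boltzmann (bVPB) system near a neutral Maxwellian in $\R^3$, for arbitrary masses, charges and cross-section constants and for cutoff potentials with $0\le\gamma\le1$. Small solutions are global, and we compute the leading terms of the distribution function and of the electric field. The optimal rate of the distribution function is always $t^{-3/4}$. That of the field is exponential, $t^{-7/4}$ or $t^{-5/4}$, and we determine which one occurs for every choice of the parameters. For hard spheres, the exponential decay known for the normalized system holds if and only if the two species have the same mass and the same diameter.

\medskip
{\bf Key words.} Bipolar Vlasov-Poisson-Boltzmann system, unequal masses, thermal diffusion, optimal time decay rates.

\medskip
{\bf 2020 Mathematics Subject Classification.} 35Q20, 76P05, 82C40.
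\end{abstract}

\tableofcontents

\section{Introduction}

A dilute plasma of two species $i=\pm$, with masses $m_\pm>0$ and charges $e_+>0>e_-$, is described by the bipolar Vlasov-Poisson-Boltzmann (bVPB) system
\begin{gather}
\dt F_i+v\cdot\Dx F_i+\frac{e_i}{m_i}E\cdot\nabla_vF_i=\sum_{j=\pm}Q_{ij}(F_i,F_j),\qquad F_i|_{t=0}=F_{i,0},\label{VPB1}\\
E=\Dx\Phi,\qquad \Delta_x\Phi=\sum_{i=\pm}e_i\int_{\R^3}F_i\,dv,\label{VPB2}
\end{gather}
where $x,v\in\R^3$. The collision operators are
\begin{gather*}
Q_{ij}(F,G)=\sigma_{ij}\int_{\R^3}\int_{\mathbb S^2}\mathcal B\,\big(F(v')G(v_*')-F(v)G(v_*)\big)\,d\varsigma\,dv_*,\qquad
\mathcal B=|v-v_*|^\gamma\, b\Big(\frac{v-v_*}{|v-v_*|}\cdot\varsigma\Big),\\
v'=\frac{m_iv+m_jv_*+m_j|v-v_*|\varsigma}{m_i+m_j},\qquad
v_*'=\frac{m_iv+m_jv_*-m_i|v-v_*|\varsigma}{m_i+m_j}.
\end{gather*}
Throughout, $0\le\gamma\le1$, $\sigma_{ij}=\sigma_{ji}>0$, and $b$ is positive, bounded and measurable. For hard spheres of diameters $d_\pm$ one has $\gamma=1$, $b$ constant and $\sigma_{ij}=(d_i+d_j)^2/4$. We perturb the neutral equilibrium
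$$
M_i(v)=n_i\Big(\frac{m_i}{2\pi}\Big)^{3/2}\exp\Big(-\frac{m_i|v|^2}2\Big),\qquad n_\pm>0,\quad e_+n_++e_-n_-=0,
$$
and we set
$$
\bar n=n_++n_-,\qquad \bar m=m_+n_++m_-n_-,\qquad \Sigma_i=\sigma_{i+}n_++\sigma_{i-}n_-.
$$
By the \emph{normalized system} we mean hard spheres with $m_\pm=\pm e_\pm=\sigma_{ij}=1$.

For one species, solutions near a Maxwellian were constructed on the torus by Guo \cite{Guo1}. Their decay in $\R^3$ was studied in \cite{DS}, and in \cite{DYZ} for hard potentials. For the normalized bipolar system, Yang and Yu \cite{YY} obtained the rate $t^{-3/4}$, and Wang \cite{Wang} showed that the field decays exponentially. Li, Yang and Zhong \cite{LYZ} analyzed the spectrum of this system. For data small in $H^N_w\cap L^{2,1}$, $N\ge4$, they proved the rates $t^{-3/4}$ for the solution and $e^{-ct}$ for the field, and showed that the first is attained under conditions on the Fourier transform of the data. Recently Tan, Xu and Zhao \cite{TXZ} found the leading profile of these solutions, and the exact condition for it to vanish, for neutral data with a small first moment in $x$.

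The exponential decay in these works rests on the decoupling of the linearized equations for $F_++F_-$ and $F_+-F_-$, which fails for ions and electrons. Unequal masses have been treated without a field in \cite{BD,AL}, and with a field near one-dimensional rarefaction waves in \cite{DL}. For a bipolar fluid model with unequal viscosities, see \cite{WW}. Formal kinetic theory \cite{CC} predicts that gradients of pressure and temperature separate unlike species and so create a field. This raises the question of which plasmas have an exponentially decaying field, and what the rate is for the others.

The present paper answers this question for \eqref{VPB1}--\eqref{VPB2}. The optimal $L^2$ decay rate of $E$ is as follows.
\begin{center}
\begin{tabular}{l|cc}
 & $\gamma=0$ & $0<\gamma\le1$\\ \hline
$m_+\ne m_-$ & $t^{-5/4}$ & $t^{-5/4}$\\
$m_+=m_-$, $\Sigma_+\ne\Sigma_-$ & $t^{-7/4}$ & $t^{-5/4}$\\
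$m_+=m_-$, $\Sigma_+=\Sigma_-$ & exponential & exponential
\end{tabular}
\end{center}
The algebraic rates come with exact constants. Two derivatives of the data suffice, the $L^{2,1}$ norm need not be small, and neither neutrality nor a moment in $x$ is assumed. The second row is the delicate one. It requires the exact thermal diffusion coefficient, rather than a polynomial approximation of it, to be nonzero for every $\gamma>0$ and every $b$ (Lemma \ref{sign}).

Several tools are borrowed. The norm $|\cdot|_\xi$ below is that of \cite{LYZ}, and the compensating functionals follow \cite{Ka,DS}. The multiplier $\exp(-e_i\Phi)$ and the use of weights depending on the number of derivatives come from \cite{Guo2}. We also use Fourier splitting \cite{Sch}. The contribution of the initial field energy to the profile was identified in \cite{TXZ}.

The results are stated in Section \ref{s2}. Section \ref{s3} treats the linearized system and its transport coefficients, and Section \ref{s4} treats the nonlinear problem.

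\bigskip
\noindent\textbf{Notations:} The letters $m,e,M,f$ stand for pairs indexed by $\pm$, multiplied componentwise. We write $(\cdot,\cdot)$ and $|\cdot|$ for the inner product and norm of $L^2_v=L^2(\R^3_v;\mathbb C^2)$, and $\|\cdot\|$ for the $L^2$ norm in all variables other than $t$. Let $L^{2,1}=L^2(\R^3_v;L^1(\R^3_x))$ and $\hat f=(2\pi)^{-3/2}\int fe^{-\ii x\cdot\xi}dx$. We put $\xi=s\omega$ with $s=|\xi|$, and $v_\omega=v\cdot\omega$. Fix an integer $N\ge2$ and define
$$
w=(1+|v|^2)^{1/2},\qquad l_k=1+(1-\gamma)(N-k),\qquad
\|f\|_X^2=\sum_{|\alpha|+|\beta|\le N}\|w^{l_{|\alpha|+|\beta|}}\partial_x^\alpha\partial_v^\beta f\|^2 .
$$
For $\gamma=1$, $X$ is the space $H^N_w$ of \cite{LYZ}. A subscript $\nu$ or $1/\nu$ on a norm means an additional weight $\nu^{1/2}$ or $\nu^{-1/2}$, where $\nu\sim w^\gamma$ is the collision frequency. Positive constants $c,C$ may depend on $N$ and on the parameters of the system.

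\section{Main results}\label{s2}

\subsection{Linearized bVPB system}

Set $F=M+\sqrt Mf$, $\chi_e=e\sqrt M$, $\chi_m=m\sqrt M$ and $\rho(f)=(f,\chi_e)$. Then \eqref{VPB1}--\eqref{VPB2} becomes
\begin{equation}\label{VPB}
\dt f+v\cdot\Dx f+Lf-(v\cdot E)\chi_e=G:=\Gamma(f,f)-V_Ef,\qquad E=\Dx\Delta_x^{-1}\rho(f),
\end{equation}
with data $f_0$ and initial field $E_0$, where
\begin{gather*}
V_Ef=\frac emE\cdot\nabla_vf-\frac e2(v\cdot E)f,\qquad
\Gamma_i(f,g)=M_i^{-1/2}\sum_jQ_{ij}(\sqrt{M_i}f_i,\sqrt{M_j}g_j),\\
Lf=-\Gamma(\sqrt M,f)-\Gamma(f,\sqrt M)=\nu f-Kf,\qquad \nu_i=\sum_j\sigma_{ij}\iint\mathcal BM_j(v_*)\,d\varsigma\,dv_*.
\end{gather*}
We use the following known facts \cite{Be,BD}. The operator $L$ is self-adjoint and nonnegative, and it commutes with orthogonal changes of $v$. Its null space $N_0$ is spanned by $\chi_e$, $\chi_m$, $v_k\chi_m$ $(k=1,2,3)$ and $|v|^2\chi_m$, and $\Gamma(f,f)\perp N_0$. The operator $K$ is compact on $L^2_v$ whenever $\mathcal B\le C(|v-v_*|+|v-v_*|^{\vartheta-1})$ for some $0<\vartheta<1$ (\cite[Theorem 3]{Be}, first proved in \cite{BGPS}), and this holds here.

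Let $P_0$ be the orthogonal projection onto $N_0$ and $P_1=I-P_0$. The compactness of $K$ gives
\begin{equation}\label{coer}
(Lg,g)\ge c|P_1g|_\nu^2 .
\end{equation}
Let $P$ be the orthogonal projection onto $N_*=\{y\in N_0:\rho(y)=0\}$, and $P^\perp=I-P$. The elements of $N_*$ are the neutral fluid states
\begin{equation}\label{fluid}
y=\Big(\varrho+mv\cdot u+\theta\,\frac{m|v|^2-3}2\Big)\sqrt M,\qquad (\varrho,u,\theta)\in\mathbb C^5 .
\end{equation}
In Fourier variables \eqref{VPB} reads $\dt\hat f=B\hat f+\hat G$ and $\hat E=\epsilon(\hat f)\omega$, where
$$
Bg=B(\xi)g=-Lg-\ii sv_\omega g+\epsilon(g)\zeta,\qquad \epsilon(g)=\frac{\rho(g)}{\ii s},\qquad \zeta=v_\omega\chi_e .
$$
We put $|g|_\xi^2=|g|^2+|\epsilon(g)|^2$.

The neutrality of $M$ implies $\zeta\perp N_0$. For $y\in N_0$ we may therefore define
$$
\ell(y)=\frac{(v_\omega y,L^{-1}\zeta)}{(\zeta,L^{-1}\zeta)},\qquad Zy=P_1(v_\omega y)-\ell(y)\zeta,
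\qquad\text{so that}\quad (L^{-1}Zy,\zeta)=0 .
$$
We have $\ell(\chi_e)=1$ and $\ell(\chi_m)=0$. By isotropy, $\ell(v_k\chi_m)=0$ and $\ell$ does not depend on $\omega$. Writing $\sqrt M$ as a combination of $\chi_e$ and $\chi_m$, we find for $y$ as in \eqref{fluid} that
\begin{equation}\label{kp}
\ell(y)=k_p(\varrho+\theta)+k_T\theta,\qquad k_p=\frac{m_--m_+}{e_+m_--e_-m_+},\qquad k_T=\ell\Big(\frac{m|v|^2-5}2\sqrt M\Big).
\end{equation}
These are the coefficients of pressure diffusion and thermal diffusion. Isotropy also defines a second-order coefficient $k_V$, by
$$
\ell_2(y):=|\zeta|^{-2}(L^{-1}Zy,v_\omega\zeta)=k_V\,u\cdot\omega .
$$
Clearly $k_p\ne0$ if and only if $m_+\ne m_-$. For equal masses we have the following.

\begin{thm}\label{coef}
Let $m_+=m_-$ and $\Sigma_+\ne\Sigma_-$. If $0<\gamma\le1$, then $(\Sigma_+-\Sigma_-)k_T>0$. If $\gamma=0$, then $k_T=0$ and $k_V\ne0$.
\end{thm}

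Complete $\omega$ to an orthonormal frame $\omega,\omega_2,\omega_3$. The operator $A=Pv_\omega P$ on $N_*$ has the orthonormal eigenbasis
$$
\psi_0=\frac{(m|v|^2-5)\sqrt M}{\sqrt{10\bar n}},\qquad
\psi_{\pm1}=\frac{|v|^2\chi_m}{\sqrt{30\bar n}}\pm\frac{v_\omega\chi_m}{\sqrt{2\bar m}},\qquad
\psi_j=\frac{(v\cdot\omega_j)\chi_m}{\sqrt{\bar m}}\quad(j=2,3),
$$
with eigenvalues $c_{\pm1}=\pm\sqrt{5\bar n/(3\bar m)}$ and $c_0=c_2=c_3=0$. Define
$$
a_j=(L^{-1}Z\psi_j,Z\psi_j),\qquad \lambda_j=-\ii c_js-a_js^2,\qquad
S(t)g=1_{\{s\le1\}}\sum_{j=-1}^3e^{\lambda_jt}\big(g,\psi_j-\ell(\psi_j)\chi_e\big)\psi_j .
$$
By isotropy the $a_j$ are constants, with $a_{-1}=a_1$ and $a_2=a_3$.

\begin{thm}\label{lin}
All $a_j$ are positive. For $g\in L^2_v$ put $R_n=1_{\{s\le1\}}s^ne^{-cs^2t}|g|+e^{-ct}|g|_\xi$. For some $c>0$, uniformly in $\xi\ne0$ and $t\ge0$,
\begin{align}
Pe^{tB}g&=S(t)g+O(R_1),\label{lin0}\\
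P^\perp e^{tB}g&=-\ii sL^{-1}ZS(t)g+O(R_2),\label{lin1}\\
\epsilon(e^{tB}g)&=\ii s\,\ell(S(t)g)+O(R_2).\label{lin2}
\end{align}
If $m_+=m_-$ and $\gamma=0$, then
\begin{equation}\label{lin3}
\epsilon(e^{tB}g)=s^2\ell_2(S(t)g)+O(R_3).
\end{equation}
\end{thm}

\subsection{Nonlinear bVPB system}

\begin{thm}\label{upper}
There is $\delta_0>0$ such that, if $\delta:=\|f_0\|_X+\|E_0\|\le\delta_0$, then \eqref{VPB} has a unique solution $f\in C([0,\infty);X)\cap L^2_{\rm loc}([0,\infty);X_\nu)$ with $\|f(t)\|_X+\|E(t)\|\le C\delta$. If $F_{\pm,0}\ge0$, then $F_\pm\ge0$.

If moreover $\kappa:=\delta+\|f_0\|_{L^{2,1}}<\infty$, then for $k=0,1$
\begin{gather}
\|f(t)\|_X\le C\kappa(1+t)^{-\frac34},\qquad
\|P^\perp f(t)\|_X+\|\Dx Pf(t)\|_{H^{N-1}_xL^2_v}\le C\kappa(1+t)^{-\frac54},\label{up1}\\
\|\Dx^kP^\perp f(t)\|+\|\Dx^kE(t)\|\le C\kappa(1+t)^{-\frac54-\frac k2},\label{up2}
\end{gather}
where $C$ may also depend on an upper bound for $\kappa$.
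\end{thm}

To describe the leading terms, introduce
\begin{gather*}
(\mathsf Q,\mathsf M,\mathsf P,\mathsf W_0)=\sum_i\iint\Big(e_i,\,m_i,\,m_iv,\,\frac{m_i|v|^2}2\Big)(F_{i,0}-M_i)\,dx\,dv,\\
\mathsf W=\mathsf W_0+\tfrac12\|E_0\|^2-\big(\tfrac52k_p+k_T\big)\mathsf Q,\\
A_0=\frac{(2\mathsf W-5\bar n\mathsf M/\bar m)^2}{10\bar n},\qquad
A_1=\frac{4\mathsf W^2}{15\bar n}+\frac{|\mathsf P|^2}{3\bar m},\qquad
A_2=\frac{2|\mathsf P|^2}{3\bar m}.
\end{gather*}
Let $f_\infty$ be the element of $N_*$ whose inner products with $\chi_m$, $v\chi_m$, $\frac12|v|^2\chi_m$ are $\mathsf M,\mathsf P,\mathsf W$. Set
$$
\hat Y(t,\xi)=(2\pi)^{-\frac32}\sum_{j=-1}^3e^{\lambda_jt}(f_\infty,\psi_j)\psi_j,\qquad
I_k=(2\pi)^{-3}\int_{\R^3}|\xi|^{2k}e^{-2|\xi|^2}d\xi .
$$

\begin{thm}\label{main}
Let $\delta\le\delta_0$, $f_0\in L^{2,1}$ and $k=0,1$. As $t\to\infty$,
\begin{gather}
\|\Dx^k(f-Y)\|=o(t^{-\frac34-\frac k2}),\qquad \|\Dx^k(E-\Dx\ell(Y))\|=o(t^{-\frac54-\frac k2}),\label{prof}\\
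t^{\frac32+k}\|\Dx^kf\|^2\to I_k\sum_{j=0}^2\frac{A_j}{a_j^{3/2+k}},\qquad
t^{\frac52+k}\|\Dx^kP_1f\|^2\to I_{k+1}\sum_{j=0}^2\frac{|L^{-1}Z\psi_j|^2A_j}{a_j^{5/2+k}}.\label{limf}
\end{gather}
These limits are positive if and only if $(\mathsf M,\mathsf P,\mathsf W)\ne0$. For the field there are three cases.
\begin{enumerate}
\item If $m_+=m_-$ and $\Sigma_+=\Sigma_-$, then, even without the assumption $f_0\in L^{2,1}$,
\begin{equation}\label{E1}
\|E(t)\|_{H^N}+\big\|f_+(t)/\sqrt{n_+}-f_-(t)/\sqrt{n_-}\big\|_{H^{N-1}_xL^2_v}\le C\delta e^{-ct}.
\end{equation}
\item If $m_+=m_-$, $\Sigma_+\ne\Sigma_-$ and $\gamma=0$, then $k_V\ne0$ and
\begin{equation}\label{E2}
t^{\frac72+k}\|\Dx^kE\|^2\to I_{k+2}\,\frac{k_V^2}{2\bar m}\,\frac{A_1}{a_1^{7/2+k}} .
\end{equation}
\item For all other parameters, $(k_p,k_T)\ne(0,0)$ and
\begin{equation}\label{E3}
t^{\frac52+k}\|\Dx^kE\|^2\to I_{k+1}\Big(\frac{2k_T^2}{5\bar n}\,\frac{A_0}{a_0^{5/2+k}}+\frac{(5k_p+2k_T)^2}{30\bar n}\,\frac{A_1}{a_1^{5/2+k}}\Big).
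\end{equation}
\end{enumerate}
In particular, the limits in \eqref{E2} and \eqref{E3} are positive whenever $A_0A_1\ne0$.
\end{thm}

\begin{rem}[Example]
The data $F_{i,0}=(1+\eta e^{-|x|^2})M_i$, with $\eta>0$ small, have $E_0=0$, $A_0=\frac25\bar n\pi^3\eta^2$ and $A_1=\frac35\bar n\pi^3\eta^2$. Hence the field decays exponentially for all small data if and only if $m_+=m_-$ and $\Sigma_+=\Sigma_-$. For hard spheres, $\Sigma_+=\Sigma_-$ is equivalent to $d_+=d_-$. Since $\|\rho(f)\|=\|\Dx E\|$, the case $k=1$ gives the exact rate of the charge density.
\end{rem}

\begin{rem}
For the normalized system, Theorem \ref{upper} and \eqref{E1} give \cite[Theorem 2.3]{LYZ} under weaker assumptions. The first limit in \eqref{limf} with $k=0$ is then the formula of \cite{TXZ}, whose stronger assumptions also yield a rate for $f-Y$. Soft and non-cutoff potentials are not covered here. The classification for equal masses uses the fact that the three collision kernels are proportional.
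\end{rem}

\section{Analysis of the semigroup for the linear system}\label{s3}

\subsection{Estimates on the collision operator}

Write $\Gamma=\Gamma^{\rm gain}-\Gamma^{\rm loss}$ and $\{f,g\}=|f|_\nu|g|+|f||g|_\nu$.

\begin{lem}
For $l\ge0$, $\eta>0$ and any multi-index $\beta$,
\begin{align}
|w^l\partial_v^\beta\Gamma(f,g)|_{1/\nu}&\le C\sum_{\beta_1+\beta_2\le\beta}\big(\{w^l\partial_v^{\beta_1}f,\partial_v^{\beta_2}g\}+\{\partial_v^{\beta_1}f,w^l\partial_v^{\beta_2}g\}\big),\label{c1}\\
|w^l[\partial_v^\beta,L]f|_{1/\nu}&\le C\sum_{\beta'<\beta}|w^l\partial_v^{\beta'}f|_\nu,\label{c2}\\
|w^lK\partial_v^\beta f|_{1/\nu}&\le\eta|w^l\partial_v^\beta f|_\nu+C_\eta|f|,\label{c3}\\
|wL^{-1}g|&\le C|wg|\qquad(g\perp N_0).\label{c4}
\end{align}
The bound \eqref{c1} holds for the gain and loss parts separately. With $l=\gamma/2$ it gives $|\Gamma(f,g)|\le C|wf||wg|$.
\end{lem}

\begin{proof}
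We have $\Gamma_i^{\rm gain}=\sum_j\sigma_{ij}\iint\mathcal B\sqrt{M_j(v_*)}f_i(v')g_j(v_*')$ and $w(v)\le C(w(v')+w(v_*'))$. By the Cauchy-Schwarz inequality,
$$
\nu_i^{-1}|w^l\Gamma_i^{\rm gain}(v)|^2\le C\sum_j\iint\mathcal B\,\big(w^{2l}(v')+w^{2l}(v_*')\big)|f_i(v')g_j(v_*')|^2d\varsigma\,dv_* .
$$
Integrate in $v$, exchange pre- and post-collisional variables, and use $\mathcal B\le C(w^\gamma(v)+w^\gamma(v_*))$. The loss part obeys $|\Gamma_i^{\rm loss}(v)|\le C\nu_i|f_i(v)||g|$. This proves \eqref{c1} for $\beta=0$. With $v-v_*$ as integration variable, $\partial_v$ falls only on $f$, $g$ and $\sqrt{M_j}$. Leibniz' rule then gives \eqref{c1} and \eqref{c2}.

Let $K_R=1_{\{|v|>R\}}K$, and let $\mathsf n_l(R)$ be the best constant in $|w^lK_Rf|_{1/\nu}\le \mathsf n_l(R)|w^lf|_\nu$. Compactness gives $\mathsf n_0(R)\to0$ as $R\to\infty$, and \eqref{c1} gives $\mathsf n_{2l}(R)\le C$. Interpolation with change of weight \cite{SW} yields $\mathsf n_l\le(\mathsf n_0\mathsf n_{2l})^{1/2}\to0$. For fixed $R$, the compact operator $w^l(K-K_R)$ is a norm limit of finite rank operators with $C_c^\infty$ kernels, in which we can integrate by parts. This proves \eqref{c3}.

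Finally, $f=L^{-1}g$ solves $(I-\nu^{-1}K_R)f=\nu^{-1}(g+(K-K_R)f)$. For large $R$ the Neumann series converges in both norms $|\cdot|_\nu$ and $|w\cdot|_\nu$, which gives \eqref{c4}.
\end{proof}

\subsection{Decay of the semigroup}

Both $B$ and $B^\perp=P^\perp BP^\perp$ are bounded perturbations of $-\nu-\ii sv_\omega$, so they generate strongly continuous semigroups. Let $\Pi$ be the orthogonal projection onto the pairs $(q_i\sqrt{M_i})$ with polynomials $q_i$ of degree at most three. Set
$$
\Lambda^2=\frac{s^2}{1+s^2},\qquad D_\xi(g)=|P^\perp g|_\nu^2+|\epsilon(g)|^2+\Lambda^2|Pg|^2 .
$$

\begin{lem}\label{hypo}
There are real quadratic forms $\mathcal I_\xi(g)$ and $\mathcal I_\xi^\perp(g)$, continuous in $\xi\ne0$ and bounded in modulus by $\frac12|g|_\xi^2$, with the following property. If $\dt g=Bg+G$ and $\rho(G)=0$, then
\begin{equation}\label{Ly}
\Dt\big(|g|_\xi^2+\mathcal I_\xi(g)\big)+cD_\xi(g)\le2\re(G,g)+C|\Pi G|^2 .
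\end{equation}
If $Pg=0$, $\dt g=B^\perp g+G$ and $\rho(G)=0$, then \eqref{Ly} holds with $\mathcal I^\perp_\xi$. In particular,
\begin{equation}\label{sg}
|e^{tB}g|_\xi\le Ce^{-c\Lambda^2t}|g|_\xi,\qquad |e^{tB^\perp}P^\perp g|_\xi\le Ce^{-ct}|g|_\xi .
\end{equation}
\end{lem}

\begin{proof}
Put $g_1=P_1g$, $\tilde g=g+s^{-2}\rho(g)\chi_e$, $z=P_0\tilde g$ and $r=|g_1|+|\Pi G|$. Then
\begin{equation}\label{Bt}
Bg=-Lg_1-\ii sv_\omega\tilde g,\qquad |g|_\xi^2=(g,\tilde g),\qquad \Lambda^2|z|^2\sim\Lambda^2|Pg|^2+|\rho|^2+|\epsilon|^2 .
\end{equation}
In both cases \eqref{coer} gives
\begin{equation}\label{basic}
\Dt|g|_\xi^2+c|g_1|_\nu^2\le2\re(G,g).
\end{equation}

Consider first the case $Pg=0$, and let $J_\omega=(g_1,\zeta)$. Then $\dt\epsilon=-J_\omega$ and
$$
\dt J_\omega=|\zeta|^2(1+s^2|\chi_e|^{-2})\epsilon+O((1+s)r).
$$
Hence $-\Dt\re(J_\omega\bar\epsilon)\le-c(|\epsilon|^2+|\rho|^2)+Cr^2$. In view of \eqref{basic}, we can take for $\mathcal I_\xi^\perp$ a small multiple of $-\re(J_\omega\bar\epsilon)$.

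For the full equation write $z=z_0\chi_m+z'$ with $z'\in\operatorname{span}\{\chi_e,v_k\chi_m,|v|^2\chi_m\}$. Comparing terms of degree $3$, $2$ and $1$ shows that $v_\omega z'\in N_0$ only if $z'=0$. Since $v_\omega\chi_m\in N_0$, it follows that
\begin{equation}\label{inj}
|P_1(v_\omega z)|\ge c|z'| .
\end{equation}
Define
$$
\mathcal I_1=\frac s{1+s^2}\re(g_1,\ii v_\omega z),\qquad
\mathcal I_2=\frac s{1+s^2}\re\Big[(g,v_\omega\chi_m)\,\overline{\ii(g,\sqrt M)}\Big].
$$
Both are $O(|g|_\xi^2)$. We have $\dt g_1=-Lg_1-\ii sP_1v_\omega(g_1+z)+P_1G$. Since $\dt\rho=-\ii s(g_1,\zeta)$, we also have $s|\dt z|\le Cs^2|z|+C(1+s^2)r$. Therefore
$$
\Dt\mathcal I_1\le-c\Lambda^2|z'|^2+Cr(\Lambda|z|+r).
$$
Next, $(g,v_\omega\chi_m)=O(|z'|)$ and $(g,\sqrt M)=\bar mz_0+O(|z'|)$. Up to errors $O(s|z'|+(1+s)r)$, the time derivatives of these two moments are $-\ii s\bar mz_0$ and $0$. Thus
$$
\Dt\mathcal I_2\le-c\Lambda^2|z_0|^2+C\Lambda^2|z'|^2+Cr^2 .
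$$
For small $\eta>0$ we get $\Dt(\mathcal I_1+\eta\mathcal I_2)\le-c\Lambda^2|z|^2+Cr^2$. By \eqref{Bt} and \eqref{basic}, a small multiple of $\mathcal I_1+\eta\mathcal I_2$ serves as $\mathcal I_\xi$.
\end{proof}

\subsection{Transport coefficients for equal masses}

In this subsection $m_+=m_-$. Rescaling $v$ multiplies $L$ by a positive constant, so we may take $m_\pm=1$. We also take $\omega=(1,0,0)$. Regard $v,v_*$ as independent standard Gaussian vectors, with expectation $\Ex$. Then
\begin{equation}\label{LA}
\big(L(\phi\sqrt M)\big)_i=\sqrt{M_i}\sum_j\sigma_{ij}n_j(\cA_1\phi_i+\cA_2\phi_j),
\end{equation}
where, for scalar $\phi$,
$$
\cA_1\phi=\Ex\Big[\int\mathcal B\,(\phi(v)-\phi(v'))\,d\varsigma\,\Big|\,v\Big],\qquad
\cA_2\phi=\Ex\Big[\int\mathcal B\,(\phi(v_*)-\phi(v_*'))\,d\varsigma\,\Big|\,v\Big].
$$
The vectors $V=(v+v_*)/\sqrt2$ and $u=(v-v_*)/\sqrt2$ are again independent standard Gaussians, and a collision changes only the direction of $u$. Put $z=|u|^2/2$ and $p=\gamma/2$.

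For fixed $V$ and $|u|$, expand $\phi(v)=\sum_{l\ge0}\phi^{(l)}$ in spherical harmonics of $u/|u|$. Then $\phi(v_*)=\sum(-1)^l\phi^{(l)}$. The Funk-Hecke formula gives
$$
\int b\,(\phi(v)-\phi(v'))\,d\varsigma=\sum_{l\ge1}b_l\phi^{(l)},\qquad b_l=2\pi\int_{-1}^1b(x)(1-\mathrm{Leg}_l(x))\,dx>0,
$$
where $\mathrm{Leg}_l$ is the Legendre polynomial. Hence, for $|\tau|<1$ and real $\phi,\chi$,
\begin{equation}\label{T}
\cT(\phi,\chi):=\Ex[\chi\,(\cA_1+\tau\cA_2)\phi]=\sum_{l\ge1}t_l\,\Ex[z^p\phi^{(l)}\chi^{(l)}],\qquad t_l=4^p(1+(-1)^l\tau)b_l>0 .
\end{equation}

\begin{lem}\label{sign}
Let $0<\gamma\le1$, $|\tau|<1$ and $\psi(v)=\frac12v_1(|v|^2-5)$. Let $\phi$ be $v_1$ times a real radial function, with $\Ex[w^\gamma\phi^2]<\infty$ and $(\cA_1+\tau\cA_2)\phi=\psi$. Then $\Ex[v_1\phi]<0$.
\end{lem}

\begin{proof}
For functions of $z$ write $\av F=\Ex[u_1^2F(z)]$. This is the mean for the probability density proportional to $z^{3/2}e^{-z}$. Put $\mu_{\pm p}=\av{z^{\pm p}}$, $t_*=t_1+\frac43t_2$ and $q=\cT(\phi,\phi)=\Ex[\phi\psi]$.

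The smooth function $\Ex[\phi(v)\,|\,u]$ has the form $u_1H(z)$. We have $\Ex[u_1|v]=2^{-1/2}v_1$ and, because $\psi$ is a Hermite polynomial of degree three, $\Ex[\psi(u)|v]=2^{-3/2}\psi(v)$. Also $\cT(\phi,v_1)=\Ex[\psi v_1]=0$. These three facts give
\begin{equation}\label{H}
\Ex[v_1\phi]=\sqrt2\av H,\qquad q=\sqrt8\av{(z-\tfrac52)H},\qquad \av{z^pH}=0 .
\end{equation}

\emph{Step 1: an upper bound on the oscillation of $H$.} Let $U=u_1u-\frac13|u|^2(1,0,0)$. On each sphere, $|U|^2$ has the same mean as $\frac43zu_1^2$. Gaussian integration by parts gives $\Ex[V\phi(v)|u]=\nabla_u(u_1H)$. Taking harmonic components, we find
$$
\Ex[\phi^{(1)}|u]=u_1H,\qquad \Ex[V\phi^{(2)}|u]=H'U .
$$
Bessel's inequality in $V$ and \eqref{T} yield $q\ge t_1\av{z^pH^2}+\frac43t_2\av{z^{p+1}H'^2}$.

Let $\mathcal V=\min_{h\in\R}\av{z^p(H-h)^2}$. The Laguerre operator has spectrum $\{0,1,2,\dots\}$, so the Poincar\'e inequality for the density $z^{p+3/2}e^{-z}$ reads $\mathcal V\le\av{z^{p+1}H'^2}$. Hence
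\begin{equation}\label{st1}
t_*\mathcal V\le q .
\end{equation}

\emph{Step 2: a lower bound on $q$.} We have $\psi^{(l)}=0$ for $l\ge3$, and
$$
\sqrt8\,\psi^{(1)}=u_1(z-\tfrac52)+\big[\tfrac12u_1(|V|^2-5)+V_1\,V\cdot u\big],\qquad \sqrt8\,\psi^{(2)}=V\cdot U .
$$
For fixed $u$ the bracket has mean zero and variance $\frac92u_1^2+|u|^2$. Since $p\le\frac12$, it follows that
$$
8\cT(\psi,\psi)=\mu_p\big(t_1(10+p+p^2)+\tfrac43t_2(\tfrac52+p)\big)\le\tfrac{43}4\mu_pt_* .
$$
Now $\cT(\phi,\psi)=\Ex[\psi^2]=\frac52$, so $\frac{25}4\le q\,\cT(\psi,\psi)$ by the Cauchy-Schwarz inequality. Thus $q>0$, and \eqref{st1} gives
\begin{equation}\label{st2}
8\mathcal V\le\tfrac{43}{25}\mu_pq^2 .
\end{equation}

\emph{Step 3: a test function.} Let $r(z)=z-\frac52-\frac2p(z^p/\mu_p-1)$, so that $\av r=0$. Put $\varpi=\mu_p\mu_{-p}$. Euler's product for the Gamma function gives
$$
\frac1\varpi=\prod_{k\ge0}\Big(1-\frac{p^2}{(k+5/2)^2}\Big)\ge1-\sum_{k\ge0}\frac{p^2}{(k+2)(k+3)}=1-\frac{p^2}2 .
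$$
Expanding the square, we obtain for $0<p\le\frac12$
$$
\mu_p\av{z^{-p}r^2}=\varpi\Big(\frac52-p+p^2-4+\frac4{p^2}\big(1-\varpi^{-1}\big)\Big)\le\frac{1-2p+2p^2}{2-p^2}\le\frac12 .
$$
Since $\av r=0$, this and \eqref{st2} imply $8\av{rH}^2\le8\av{z^{-p}r^2}\mathcal V\le\frac{43}{50}q^2<q^2$. On the other hand, \eqref{H} gives
$$
\sqrt8\av{rH}=q+\frac4p\,\Ex[v_1\phi].
$$
Therefore $\Ex[v_1\phi]<0$.
\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{coef}}]
Let $\varphi$ be a scalar polynomial with $\varphi\sqrt M\perp N_0$, and write $L^{-1}(\varphi\sqrt M)=(\phi_i\sqrt{M_i})_i$. By \eqref{LA},
$$
\Sigma_\pm(\cA_1+\cA_2)\phi_\pm\mp\sigma_{+-}n_\mp\cA_2(\phi_+-\phi_-)=\varphi .
$$
Divide by $\Sigma_\pm$ and subtract. With $d=\Sigma_+^{-1}-\Sigma_-^{-1}\ne0$ and $\phi=(\phi_+-\phi_-)/d$, this gives
$$
(\cA_1+\tau\cA_2)\phi=\varphi,\qquad \tau=1-\frac{\sigma_{+-}n_-}{\Sigma_+}-\frac{\sigma_{+-}n_+}{\Sigma_-}\in(-1,1).
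$$

Let $\gamma>0$ and take $\varphi=\psi$. By isotropy $\phi$ is $v_1$ times a radial function. By neutrality,
$$
(\zeta,L^{-1}\zeta)\,k_T=(L^{-1}(\psi\sqrt M),\zeta)=e_+n_+d\,\Ex[v_1\phi].
$$
Lemma \ref{sign} shows that $k_T$ has the sign of $-d$, which is that of $\Sigma_+-\Sigma_-$.

Let $\gamma=0$. Then $\cA_1v_1=-\cA_2v_1=\frac12b_1v_1$. By \eqref{LA} and neutrality, for any $\Sigma_\pm$,
\begin{equation}\label{Max}
L\zeta=\lambda\zeta\quad\text{with }\lambda>0,\qquad\text{and hence}\quad k_T=0 .
\end{equation}
Take $\varphi=v_1^2-|v|^2/3$, so that $Z(v_1\chi_m)=\varphi\sqrt M$. By isotropy $\phi$ is orthogonal to radial functions. Thus
$$
|\zeta|^2k_V=e_+n_+d\,\Ex[v_1^2\phi]=e_+n_+d\,\cT(\phi,\phi).
$$
This is nonzero because $\cT\ge0$ and $\cT(\phi,\varphi)=\Ex[\varphi^2]\ne0$.
\end{proof}

\subsection{Low frequency expansion of the semigroup}

\begin{proof}[\underline{Proof of Theorem \ref{lin}}]
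Since $Z\psi_j=P_1v_\omega(\psi_j-\ell(\psi_j)\chi_e)$, \eqref{inj} gives $Z\psi_j\ne0$ and so $a_j>0$. For $s>1$ the estimates follow from \eqref{sg}.

Let $s\le1$, $g(t)=e^{tB}g$, $y=Pg(t)$ and $W=P^\perp g(t)$. Note that $s|g|_\xi\le C|g|$ and $sR_n\le R_{n+1}$. Convolution in time with $e^{-ct}$ preserves the class $O(R_n)$, after decreasing $c$.

\emph{Step 1: first bounds.} Since $\zeta\perp N_0$,
\begin{equation}\label{block}
\dt y=-\ii sPv_\omega(y+W),\qquad \dt W=B^\perp W-\ii sP_1v_\omega y .
\end{equation}
By Duhamel's formula,
$$
e^{tB}P^\perp g=e^{tB^\perp}P^\perp g-\ii s\int_0^te^{(t-\tau)B}Pv_\omega e^{\tau B^\perp}P^\perp g\,d\tau .
$$
With \eqref{sg}, and then \eqref{block}, this gives
\begin{equation}\label{slow}
|y|\le Ce^{-cs^2t}(|Pg|+s|g|_\xi),\qquad |W|_\xi+|\dt y|\le CR_1 .
\end{equation}

\emph{Step 2: the fast part.} For $\phi\in N_*$ define the Chapman-Enskog corrector and the diffusion matrix
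$$
\Psi\phi=-\ii sL^{-1}Z\phi-s^2\ell(\phi)|\chi_e|^{-2}\chi_e,\qquad D\phi=Pv_\omega L^{-1}Z\phi .
$$
Then $\epsilon(\Psi\phi)=\ii s\ell(\phi)$ and $\rho(v_\omega\Psi\phi)=(\Psi\phi,\zeta)=0$. By \eqref{c4}, $|\Psi\phi|_\xi+|v_\omega\Psi\phi|_\xi\le Cs|\phi|$. The definition of $Z$ gives
\begin{equation}\label{corr}
B(\phi+\Psi\phi)=-(\ii sA+s^2D)\phi-\ii sP^\perp v_\omega\Psi\phi .
\end{equation}
Therefore
$$
(\dt-B^\perp)(W-\Psi y)=-\ii sP^\perp v_\omega\Psi y-\Psi\dt y .
$$
By \eqref{slow} the right side is $O(R_2)$ in the norm $|\cdot|_\xi$. So \eqref{sg} yields
\begin{equation}\label{fast}
|W-\Psi y|_\xi\le CR_2 .
\end{equation}

\emph{Step 3: the fluid part.} We have $D_{jl}:=(D\psi_j,\psi_l)=(L^{-1}Z\psi_j,Z\psi_l)$. The reflections along $\omega_2$ and $\omega_3$ show that $D_{jl}=0$ if $j\ne l$ and $c_j=c_l$. Hence
$$
\phi_j=\psi_j+s\sum_{c_l\ne c_j}\frac{D_{jl}}{\ii(c_j-c_l)}\psi_l
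\qquad\text{satisfies}\qquad -(\ii sA+s^2D)\phi_j=\lambda_j\phi_j+O(s^3).
$$
Put $\Theta_j=\phi_j+\Psi\phi_j$ and $r_j=(B-\lambda_j)\Theta_j$. By \eqref{corr}, $|Pr_j|\le Cs^3$ and $|P^\perp r_j|_\xi\le Cs^2$.

By \eqref{Bt}, $B$ is symmetric for the bilinear form $[g,h]_\xi=(g,\bar h)+s^{-2}\rho(g)\rho(h)$. So $\beta_j(t)=[g(t),\Theta_j]_\xi$ satisfies, by \eqref{slow},
$$
|\dt\beta_j-\lambda_j\beta_j|=|[g(t),r_j]_\xi|\le C(s^3e^{-cs^2t}+se^{-ct})|g| .
$$
Thus $\beta_j(t)=e^{\lambda_jt}\beta_j(0)+O(R_1)$. Since $\rho(\Theta_j)=-s^2\ell(\phi_j)$, we have
$$
\beta_j(0)=(g,\psi_j-\ell(\psi_j)\chi_e)+O(s|g|).
$$
Since $|\Theta_j-\psi_j|_\xi\le Cs$, we have $\beta_j(t)=(y,\psi_j)+O(R_1)$. This proves \eqref{lin0}. Inserting \eqref{lin0} in \eqref{fast} gives \eqref{lin1} and \eqref{lin2}.

\emph{Step 4: the case $m_+=m_-$, $\gamma=0$.} By \eqref{kp} and \eqref{Max}, $(y,v_\omega\zeta)=|\zeta|^2\ell(y)=0$. So \eqref{fast} gives $(g(t),v_\omega\zeta)=-\ii s|\zeta|^2\ell_2(y)+O(R_2)$. The functions $\epsilon_1=\epsilon(g(t))-s^2\ell_2(y)$ and $J_\omega=(g(t),\zeta)$ then solve
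$$
\dt\epsilon_1=-J_\omega+O(R_3),\qquad \dt J_\omega=|\zeta|^2\epsilon_1-\lambda J_\omega+O(R_3).
$$
This is a damped oscillator with coefficients independent of $\xi$. Hence $\epsilon_1=O(R_3)$, and \eqref{lin3} follows from \eqref{lin0}.
\end{proof}

\section{The nonlinear problem for the bVPB system}\label{s4}

\subsection{Energy estimates}

Below, $\partial=\partial_x^\alpha\partial_v^\beta$ and $k=|\alpha|+|\beta|\le N$. We use the Sobolev product rule $H^a_x\cdot H^{a'}_x\subset L^2_x$ for integers $a,a'\ge0$ with $a+a'\ge2$. It also holds for functions with values in Hilbert spaces.

\begin{lem}
We have
\begin{gather}
\|\Gamma(f,g)\|_{X_{1/\nu}}\le C(\|f\|_X\|g\|_{X_\nu}+\|f\|_{X_\nu}\|g\|_X),\label{n1}\\
\|w^{l_k}[\partial,V_E]h\|_{1/\nu}\le C\|E\|_{H^{N+1}}\|h\|_{X_\nu},\label{n2}\\
\|\Gamma(f,g)\|_{1/\nu}+\|\Gamma(g,f)\|_{1/\nu}\le C\|f\|_X\|g\|_\nu,\qquad \|V_Ef\|\le C\|E\|_{H^1}\|f\|_X .\label{n3}
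\end{gather}
\end{lem}

\begin{proof}
In each term of \eqref{c1} only one factor carries the weight $w^{l_k}$. Suppose it has $k_1$ derivatives and the other factor has $k_2\le k-k_1$. The product rule with $(a,a')=(k-k_1,N-k_2)$ gives \eqref{n1}.

The commutator in \eqref{n2} consists of terms
$$
\partial_x^{\alpha'}E\cdot\nabla_v\partial_x^{\alpha-\alpha'}\partial_v^\beta h,\qquad
\partial_x^{\alpha'}E\cdot v\,\partial_x^{\alpha-\alpha'}\partial_v^\beta h,\qquad
\partial_x^{\alpha'}E\;\partial_x^{\alpha-\alpha'}\partial_v^{\beta'}h,
$$
where $j=|\alpha'|\ge1$ in the first two and $|\beta'|=|\beta|-1$ in the third. Use $(a,a')=(N+1-j,j-1)$ for the first two and $(N+1-j,j)$ for the third. Then $h$ carries at most $k$, $k-1$ and $k-1$ derivatives, respectively. The factor $v$ is absorbed because $w^{l_k+1}\nu^{-1/2}\sim w^{l_{k-1}}\nu^{1/2}$.

For \eqref{n3} use $(a,a')=(2,0)$ and $(1,1)$.
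\end{proof}

\begin{lem}[Weighted estimate]\label{wt}
Let $E=\Dx\Phi$ with $\|E\|_{H^{N+1}}+\|\dt E\|_{H^1}$ sufficiently small on $[0,T]$. Let $h\in L^\infty_tX\cap L^2_tX_\nu$ solve
$$
(\dt+v\cdot\Dx+V_E+L)h=\mathcal S\in L^2_tX_{1/\nu}.
$$
Then $h\in C_tX$, and there is a functional $\mathcal X\sim\|h\|_X^2$ such that
$$
\Dt\mathcal X+c\|h\|_{X_\nu}^2\le C\|h\|_{H^N_xL^2_v}^2+C\|\mathcal S\|_{X_{1/\nu}}^2 .
$$
\end{lem}

\begin{proof}
The functions $\Phi$ and $\dt\Phi$ are small in $L^\infty$, since $\|\Phi\|_{L^\infty}\le C\|\Dx\Phi\|_{H^1}$. The function $h_{\alpha\beta}=\exp(-e\Phi/2)w^{l_k}\partial h$ solves
\begin{align*}
\Big(\dt+v\cdot\Dx+\frac emE\cdot\nabla_v+\nu\Big)h_{\alpha\beta}
&=\Big(l_k\frac{e\,v\cdot E}{mw^2}-\frac e2\dt\Phi\Big)h_{\alpha\beta}\\
&\quad+\exp(-e\Phi/2)w^{l_k}\big(\partial\mathcal S+K\partial h-[\partial,v\cdot\Dx+L+V_E]h\big).
\end{align*}
The vector field on the left is Lipschitz and divergence free. The right side has finite $L^2_t$ norm with respect to $\|\cdot\|_{1/\nu}$. Integration along the flow therefore gives continuity in $L^2$ and the $L^2$ energy identity.

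The commutator with $v\cdot\Dx$ contains $k$ derivatives, of which $|\beta|-1$ are in $v$. Using \eqref{c2}, \eqref{c3} and \eqref{n2}, we obtain
$$
\Dt\|h_{\alpha\beta}\|^2+\|h_{\alpha\beta}\|_\nu^2\le C\|\partial_x^\alpha h\|^2+C\!\!\sum_{\substack{|\alpha'|+|\beta'|\le N\\|\beta'|<|\beta|}}\!\!\|h_{\alpha'\beta'}\|_\nu^2+C\|E\|_{H^{N+1}}^2\|h\|_{X_\nu}^2+C\|\mathcal S\|^2_{X_{1/\nu}} .
$$
Take $\mathcal X=\sum\eta^{|\beta|}\|h_{\alpha\beta}\|^2$ with a small fixed $\eta>0$.
\end{proof}

Let $\cE=\|f\|_X^2+\|E\|^2$ and $J=(f,v\chi_e)$. Taking moments, we find
\begin{equation}\label{mom}
\begin{gathered}
(G,\chi_e)=(G,\chi_m)=0,\qquad (G,v\chi_m)=\rho E,\qquad (G,\tfrac12|v|^2\chi_m)=J\cdot E,\\
\dt E=-\Dx\Delta_x^{-1}\operatorname{div}_xJ .
\end{gathered}
\end{equation}
In particular $\|E\|_{H^{N+1}}+\|\dt E\|_{H^1}\le C\sqrt\cE$.

\begin{lem}[Local existence]\label{loc}
There is $T>0$ such that, for small $\delta$, \eqref{VPB} has a unique solution in $C([0,T];X)\cap L^2(0,T;X_\nu)$ with $\cE\le C\delta^2$. Nonnegativity of $F_\pm$ is preserved.
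\end{lem}

\begin{proof}
Start from $f^0=0$, let $E^n=\Dx\Delta_x^{-1}\rho(f^n)$, and solve
$$
(\dt+v\cdot\Dx+V_{E^n}+L)f^{n+1}=(v\cdot E^n)\chi_e+\Gamma(f^n,f^n),\qquad f^{n+1}(0)=f_0 .
$$
Without $K$ this linear problem is solved along characteristics. The term with $K$ is restored by a fixed point argument on short intervals, using \eqref{c2} and \eqref{c3} as above.

Each iterate satisfies the last identity in \eqref{mom}. By Lemma \ref{wt} and \eqref{n1}, the quantities $\mathcal Z_n=\sup_{[0,T]}\cE(f^n)+\int_0^T\|f^n\|_{X_\nu}^2dt$ obey
$$
\mathcal Z_{n+1}\le C\delta^2+CT(\mathcal Z_n+\mathcal Z_{n+1})+C\mathcal Z_n^2 .
$$
Hence $\mathcal Z_n\le C\delta^2$ for small $T$ and $\delta$.

For $n\ge2$ we have $\|E^n-E^{n-1}\|_{H^1}\le C\sup_t\|f^n-f^{n-1}\|$. The $L^2$ estimate for $\exp(-e\Phi^n/2)(f^{n+1}-f^n)$ and \eqref{n3} then show that successive differences contract by a factor $C(T+\delta^2)$ in $\sup_t\|\cdot\|^2+\int_0^T\|\cdot\|_\nu^2dt$. This gives a solution, which is continuous by Lemma \ref{wt}. The same estimate gives uniqueness.

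Let $g\ge0$ be the negative part of $\sqrt M+f$, and let $f^\sharp$ be the pointwise modulus of $f$. Then
$$
(\dt+v\cdot\Dx+V_E+\nu)g\le Kg+\Gamma^{\rm loss}(\sqrt M,g)+\Gamma^{\rm gain}(g,f^\sharp)+\Gamma^{\rm gain}(f^\sharp,g)+\Gamma^{\rm loss}(g,f^\sharp).
$$
The first two terms on the right have norm at most $C\|g\|$. By \eqref{c1}, the others are at most $C\delta\|g\|_\nu$ in $\|\cdot\|_{1/\nu}$. Multiply by $\exp(-e\Phi)g$ and apply Gronwall's inequality. If $g(0)=0$, we get $g=0$.
\end{proof}

Define $y$ by $\hat y=1_{\{s\le1\}}P\hat f$, and let $h=f-y$. Put
\begin{gather*}
\cH=\|h\|_X^2+\|\Dx y\|^2+\|E\|^2,\qquad \cD=\|h\|_{X_\nu}^2+\|\Dx y\|^2+\|E\|^2,\\
\cD_0=\|h\|_{H^N_xL^2_v}^2+\|\Dx y\|^2+\|E\|^2,\qquad \cL=\int_{s\le1}\big(s^2|P\hat f|^2+|P^\perp\hat f|_\xi^2\big)d\xi .
\end{gather*}
The moments $\rho$ and $J$ depend only on $h$. Hence $\|E\|_{H^{N+1}}^2+\|J\|^2\le C\cD_0\le C\cH\le C\min(\cE,\cD)$.

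\begin{lem}\label{energy}
While $\cE$ is sufficiently small, there are functionals $\tilde\cE\sim\cE$ and $\tilde\cH\ge0$, with $c\tilde\cH\le\cH\le C(\tilde\cH+\cL)$, such that
\begin{equation}\label{en}
\Dt\tilde\cE+c\cD\le0,\qquad \Dt\tilde\cH+c\cD\le C\cL .
\end{equation}
\end{lem}

\begin{proof}
Every weighted derivative of $y$ is bounded by $C\|y\|$ in $L^2$, and by $C\|\Dx y\|$ in $L^\infty_xL^2_v$. Expand $f=h+y$. Using \eqref{c1} for $\Gamma(y,y)$ and \eqref{n1} for the other collision terms, we get
\begin{equation}\label{n4}
\|\Gamma(f,f)\|_{X_{1/\nu}}\le C\sqrt{\cE\cD},\qquad \|V_Ey\|_X+\|\Pi V_Eh\|_{H^N_xL^2_v}\le C\cD_0 .
\end{equation}
In particular $\|\Pi G\|^2_{H^N_xL^2_v}\le C\cE\cD$.

We claim that $|\int(\partial_x^\alpha G,\partial_x^\alpha f)dx|\le C\sqrt\cE\,\cD$ for $|\alpha|\le N$. The term $\Gamma(f,f)$ is orthogonal to $N_0$, so it pairs only with $h$ and \eqref{n4} applies. The bounds \eqref{n4} also control $V_Ey$ paired with $f$, and $V_Eh$ paired with $y$. When $V_Eh$ is paired with $h$, the commutator is bounded by \eqref{n2} and the term $E\cdot\nabla_v\partial_x^\alpha h$ integrates to zero. What remains is at most $C\|E\|_{L^\infty}\|w\partial_x^\alpha h\|^2$. This proves the claim. For $|\alpha|=N$, this calculation and the next are justified by mollifying in $x$ and using Friedrichs' commutator lemma.

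For $n=0,1$ set
$$
\mathcal F_n=\sum_{n\le|\alpha|\le N}\int\xi^{2\alpha}\big(|\hat f|_\xi^2+\mathcal I_\xi(\hat f)\big)d\xi .
$$
Integrating \eqref{Ly} gives
$$
\Dt\mathcal F_n+c\cD_0\le Cn\cL+C\sqrt\cE\,\cD .
$$
Next, $h$ satisfies the equation of Lemma \ref{wt} with
$$
\mathcal S=(v\cdot E)\chi_e+\Gamma(f,f)-V_Ey-v\cdot\Dx y-\dt y,\qquad \dt\hat y=1_{\{s\le1\}}P(\hat G-\ii sv_\omega\hat f).
$$
By \eqref{n4}, $\Dt\mathcal X+c\|h\|_{X_\nu}^2\le C\cD_0+C\cE\cD$. Take $\tilde\cE=\mathcal F_0+\eta\mathcal X$ and $\tilde\cH=\mathcal F_1+\eta\mathcal X$ with $\eta>0$ small.
\end{proof}

\subsection{Convergence rates}

\begin{proof}[\underline{Proof of Theorem \ref{upper}}]
Lemmas \ref{loc} and \ref{energy} and a continuation argument give the global solution, with $\cE(t)+\int_0^\infty\cD\,dt\le C\delta^2$. Assume now that $\kappa<\infty$. From $|\Gamma(f,f)|\le C|wf|^2$ and \eqref{mom} we have
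\begin{equation}\label{G1}
\sup_\xi|\hat G|\le C\|G\|_{L^1_xL^2_v}\le C\cE,\qquad \sup_\xi|P\hat G|\le C\cD,\qquad |\hat G|_\xi=|\hat G| .
\end{equation}
We shall use the representation
\begin{equation}\label{Duh}
\hat f(t)=e^{tB}\hat f_0+\int_0^te^{(t-\tau)B}\hat G(\tau)\,d\tau .
\end{equation}

\emph{Step 1: decay of $\cE$.} Let $\mathcal Q(t)=\sup_{\tau\le t}(1+\tau)^{3/2}\cE(\tau)$. Since $\cE\le C\delta\sqrt\cE$, we have $\int_0^t\cE\le C\delta\mathcal Q^{1/2}(1+t)^{1/4}$. For $s\le1$, \eqref{slow} and \eqref{G1} give
$$
|P\hat f(t,\xi)|\le C\kappa+C\int_0^t(\cD+s\cE)\,d\tau\le C\kappa+Cs\,\delta\mathcal Q^{1/2}(1+t)^{1/4}.
$$
For any $R\le1$ we have $R^2\cE\le C\cD+CR^2\int_{s\le R}|P\hat f|^2d\xi$. Choose $R^2=t_0/(t_0+t)$ with a large fixed $t_0$. Then \eqref{en} implies
$$
\Dt\tilde\cE+\frac2{t_0+t}\tilde\cE\le C(1+t)^{-5/2}(\kappa^2+\delta^2\mathcal Q).
$$
Multiplying by $(t_0+t)^2$ and integrating, we find $\mathcal Q\le C\kappa^2+C\delta^2\mathcal Q$, with $C$ independent of $\kappa$. Hence $\cE\le C\kappa^2(1+t)^{-3/2}$. From now on $C$ may depend on an upper bound for $\kappa$.

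\emph{Step 2: decay of $\cH$.} By \eqref{slow}, \eqref{G1} and \eqref{Duh},
$$
\sqrt{\cL(t)}\le C\kappa(1+t)^{-5/4}+C\int_0^t(1+t-\tau)^{-5/4}\cE(\tau)\,d\tau\le C\kappa(1+t)^{-5/4}.
$$
Since $\tilde\cH\le C\cD$, \eqref{en} gives $\cH\le C\kappa^2(1+t)^{-5/2}$. This proves \eqref{up1}.

\emph{Step 3: proof of \eqref{up2}.} By Sobolev's inequalities, $C\sqrt\cH$ bounds $wf$ in $(L^\infty_x\cap L^6_x)L^2_v$, $\nabla_vf$ in $L^6_xL^2_v$, $E$ in $L^\infty$ and $\Dx E$ in $L^3$. Thus $\|G\|\le C\sqrt{\cE\cH}$ and $\|\Dx G\|\le C\cH$, so that
\begin{equation}\label{G2}
\|\Dx^kG(t)\|\le C\kappa(1+t)^{-2-k/2},\qquad k=0,1 .
\end{equation}
Each of \eqref{lin0}--\eqref{lin3} has the form
\begin{equation}\label{obs}
\mathcal Oe^{tB}g=s^n\,\Omega\,S(t)g+O(R_{n+1}),\qquad n\in\{0,1,2\},
\end{equation}
where $\mathcal O$ is $P$, $P^\perp$ or $\epsilon$, and $\Omega=\Omega(\omega)$ is a uniformly bounded linear map defined on $N_*$. In particular $|\mathcal Oe^{tB}g|\le CR_n$.

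Apply $s^k\mathcal O$ to \eqref{Duh} and take the $L^2$ norm. By \eqref{G2}, the exponential parts of the $R_n$, together with the integral over $[t/2,t]$, contribute at most
\begin{equation}\label{tail}
C\kappa(1+t)^{-2-\frac k2}\Big(1+\int_0^{t/2}(1+\tau)^{-\frac n2}d\tau\Big)\le C\kappa(1+t)^{-1-\frac{n+k}2}\log(2+t).
\end{equation}
By \eqref{G1}, the remaining part is at most
\begin{equation}\label{head}
C\|1_{\{s\le1\}}s^{n+k}e^{-cs^2t/2}\|\Big(\kappa+\int_0^\infty\cE\,d\tau\Big)\le C\kappa(1+t)^{-\frac34-\frac{n+k}2}.
\end{equation}
The case $n=1$ is \eqref{up2}.
\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{main}}]
\emph{Step 1: the profile.} We show that, whenever \eqref{obs} holds,
\begin{equation}\label{asy}
\|s^k(\mathcal O\hat f-s^n\Omega\hat Y)\|=o\big(t^{-\frac34-\frac{n+k}2}\big),\qquad k=0,1 .
\end{equation}
The terms in \eqref{tail} are negligible. So is the remainder in \eqref{obs}, by \eqref{head} with $n+1$ in place of $n$. What is left of $\mathcal O\hat f$ is
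$$
1_{\{s\le1\}}s^n\sum_je^{\lambda_jt}\big(g_j,\psi_j-\ell(\psi_j)\chi_e\big)\Omega\psi_j,\qquad
g_j(t,\xi)=\hat f_0(\xi)+\int_0^{t/2}e^{-\lambda_j\tau}\hat G(\tau,\xi)\,d\tau .
$$
The functions $\hat f_0$ and $\hat G(\tau)$ are continuous in $\xi$, and $\sup_\xi|\hat G|$ is integrable in time. Hence $|e^{\lambda_jt}g_j|\le Ce^{-a_js^2t/2}$ and, for fixed $\xi'$,
$$
g_j(t,\xi'/\sqrt t)\to(2\pi)^{-3/2}g_\infty,\qquad g_\infty=\int f_0\,dx+\int_0^\infty\!\!\int G\,dx\,dt .
$$

It remains to identify the moments of $g_\infty$. We have $\int\rho E\,dx=0$, and \eqref{mom} gives $\int J\cdot E\,dx=-\frac12\Dt\|E\|^2$. So the inner products of $g_\infty$ with $\chi_e$, $\chi_m$, $v\chi_m$, $\frac12|v|^2\chi_m$ are $\mathsf Q$, $\mathsf M$, $\mathsf P$, $\mathsf W_0+\frac12\|E_0\|^2$. Since $\ell(\frac12|v|^2\chi_m)=\frac52k_p+k_T$, checking on this basis gives
$$
(g_\infty,\phi-\ell(\phi)\chi_e)=(f_\infty,\phi),\qquad \phi\in N_0 .
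$$
The substitution $\xi=\xi'/\sqrt t$ and dominated convergence now prove \eqref{asy}. With \eqref{up2}, this gives \eqref{prof}.

\emph{Step 2: the limits.} Expand $t^{3/2+n+k}\|s^{n+k}\Omega\hat Y\|^2$ and make the same substitution. A cross term with $c_j\ne c_l$ carries the factor $e^{-\ii(c_j-c_l)|\xi'|\sqrt t}$, so it tends to zero by the Riemann-Lebesgue lemma. If $c_j=c_l$ and $j\ne l$, the reflections along $\omega_2$ and $\omega_3$ give $\Omega\psi_j\perp\Omega\psi_l$.

By isotropy the numbers $|\Omega\psi_j|$ do not depend on $\omega$, and they agree for $j=\pm1$ and for $j=2,3$. The spherical means of $\sum|(f_\infty,\psi_j)|^2$, summed over $j=0$, over $j=\pm1$ and over $j=2,3$, are $A_0$, $A_1$ and $A_2$. Therefore
$$
t^{\frac32+n+k}\|s^k\mathcal O\hat f\|^2\to I_{n+k}\sum_{j=0}^2|\Omega\psi_j|^2A_j\,a_j^{-\frac32-n-k}.
$$
Taking $\mathcal O=P$, and then applying $P_1$ to \eqref{lin1}, we obtain \eqref{limf}. For $\mathcal O=\epsilon$ we use
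$$
\ell(\psi_0)=\frac{2k_T}{\sqrt{10\bar n}},\qquad \ell(\psi_1)=\frac{5k_p+2k_T}{\sqrt{30\bar n}},\qquad \ell_2(\psi_1)=\frac{k_V}{\sqrt{2\bar m}},
$$
and $\ell(\psi_2)=\ell_2(\psi_0)=\ell_2(\psi_2)=0$. This gives \eqref{E2} and \eqref{E3}. The statements about nonzero coefficients follow from \eqref{kp} and Theorem \ref{coef}.

\emph{Step 3: exponential decay.} Let $m_+=m_-$ and $\Sigma_+=\Sigma_-$. Let $\mathfrak S\subset L^2_v$ be the space of pairs $(\sqrt{n_+}\,g,\sqrt{n_-}\,g)$ with $g$ scalar. For two such pairs, $\Gamma_i$ equals $\sqrt{n_i}\,\Sigma_i$ times a function independent of $i$. Hence $\Gamma$ maps $\mathfrak S\times\mathfrak S$ into $\mathfrak S$.

Since $\sqrt M\in\mathfrak S$ and $\nu_+=\nu_-$, the self-adjoint operator $L=\nu-K$ commutes with the orthogonal projection $g\mapsto g^a$ onto $\mathfrak S^\perp$. Multiplication by $v_\omega$ commutes with it too. Moreover $N_*\subset\mathfrak S$ and $\chi_e,\zeta\in\mathfrak S^\perp$. It follows that
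$$
\dt\hat f^a=B^\perp\hat f^a+\hat G^a,\qquad P\hat f^a=0,\qquad \rho(f^a)=\rho(f),\qquad \rho(G^a)=0 .
$$
The term $\Gamma(f-f^a,f-f^a)$ does not contribute to $G^a$. So \eqref{n3} and $\|\Dx E\|\le C\|f^a\|$ give
$$
\|G^a\|_{1/\nu}\le C\delta(\|f^a\|_\nu+\|E\|).
$$
Integrating the second assertion of Lemma \ref{hypo} in $\xi$, we obtain for small $\delta$
$$
\Dt\int\big(|\hat f^a|_\xi^2+\mathcal I^\perp_\xi(\hat f^a)\big)d\xi+c\big(\|f^a\|_\nu^2+\|E\|^2\big)\le0 .
$$
Thus $\|f^a\|+\|E\|\le C\delta e^{-ct}$. Interpolation with $\|f\|_X+\|E\|_{H^{N+1}}\le C\delta$ gives \eqref{E1}.
\end{proof}

\end{document}
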